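\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal Censorship Resistance against Arbitrary Side Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blockchains with $k$ concurrent proposers are meant to make censorship expensive. The known guarantees assume that the adversary offers simple bribes, although the chain lets him offer binding contracts of any form. We determine how much censorship resistance a tip $T$ can buy when neither the protocol nor the contract is restricted to a particular format. If proposers can prove what they were paid, censorship costs no more than the fees actually paid, so conditional tips lose their advantage. If rewards are secret, the highest cost per success that can be imposed on an adversary who must succeed with probability at least $\delta$ is
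\[
T\Big(1+(1+o(1))\frac{k}{\lambda}\Big),\qquad\text{where }\lambda^{\lambda}=1/\delta,
\]
as $\delta\to0$, uniformly in $k\ge\lambda$. A secret Dirichlet split of the tip attains this bound. One explicit contract holds every protocol to it, in every equilibrium.

We then turn to auctions. A secret division of a commission of $(1+o(1))\lambda/k$ of the price ensures that a bidder who colludes with all proposers in a first-price auction gains at most a fraction $\delta$ of the top bid beyond what seeing the bids would give him. No smaller commission does so. The number of proposers required does not depend on the number of bidders.
\end{abstract}

\maketitle

\section{Introduction}

A user who attaches a tip to a transaction is buying protection from censorship. \citet{fox} proposed to measure this protection by what an adversary must spend to keep the transaction off the chain. They found that a single proposer offers too little of it to host an auction, and they suggested a remedy. Let $k$ proposers act concurrently, and pay a large tip $T$ to a sole includer but a small tip $t$ to each of several includers. The user then pays $kt$, while the adversary must pay $kT$.

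This calculation treats a bribe as a sum of money offered to one proposer for one omission. A chain that can run an auction can also enforce richer agreements. A contract can take deposits, wait until everyone has signed, ask the signers questions, flip coins and punish outsiders. The question behind the definition is therefore still open. If the designer may choose any way of paying out a tip, and the adversary may reply with any contract, how expensive can censorship be made? We answer this question in three steps.

First, public rewards give no leverage. If proposers can prove what they were paid, one simple contract censors a transaction at the price of the fees that it would actually have paid (Proposition~\ref{prop:public}). For the tips above, this price is $kt$ rather than $kT$.

Second, secret rewards restore most of the factor $k$, and we find how much. Suppose that each proposer has private information about his own reward. The adversary needs everyone's consent, and any proposer can pretend to be giving up a lot. Against an adversary who must succeed with certainty, the best protocol imposes a cost of exactly $kT$. An adversary who is content to succeed with probability $\delta$ can do better, by waiting for the occasions on which consent is cheap. Our main result, Theorem~\ref{thm:main}, is that the best protocol then imposes a cost per success of
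\[
T+(1+o(1))\,kT\,\frac{\log\log(1/\delta)}{\log(1/\delta)} .
\]
Both sides of the bound are explicit. The protocol gives each proposer a secret gamma-distributed weight and splits the tip in proportion to the weights. It remains effective when several seats have the same owner. The opposing contract uses no information about the protocol other than $k$ and $T$. It works in every equilibrium, whatever correlated secrets, rounds of communication or whistleblower rewards the protocol contains.

Third, a committee of fixed size can host an auction with any number of bidders. We pay the proposers secret shares of the auction's price. Their total share is a small commission, but buying their consent costs as much as if they owned the whole revenue (Theorem~\ref{thm:auction}). We find the smallest commission that achieves this in a first-price auction. In the second-price auction of \citet{fox}, the expected price tends to its maximum as bidders are added, up to an error that can be made negligible.

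The positive results need rewards that cannot be proved to a third party. We treat this as an ideal primitive and do not construct it. Proposition~\ref{prop:public} shows that some such assumption is unavoidable, and Section~\ref{sec:discussion} discusses what it involves.

\section{Related Literature}

Several papers build on the cost of censorship defined by \citet{fox}. \citet{stouka} design fee rules for inclusion lists against given families of bribes, and leave off-chain agreements to future work. \citet{saraf} study the ratio of the cost of censorship to the user's payment. They find that it grows linearly in $k$ when bribes are unconditional and proposers do not collude. \citet{mouallem} obtain asymptotically optimal bounds for alerting protocols with slashing, against bribes that depend on a node's action or on the success of the attack. \citet{garimidi} and \citet{alpos} give protocols for censorship-resistant inclusion and bidding.

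It is known that collateralized contracts can undo incentive schemes that rely on a prisoner's dilemma. See \citet{zhang}, \citet{kelkar} and \citet{chung}. Proposition~\ref{prop:public} is a short argument in this tradition, and its signing bonus comes from the dominant assurance contracts of \citet{tabarrok}.

The idea of obstructing corruption with secret random rewards is due to \citet{ortner} and \citet{negenborn}. The closest paper to ours is \citet{stapenhurst}. They give an optimal poker-like scheme that creates a lemons problem in the market for bribes. It blocks bribery under any bargaining procedure, at a cost inversely proportional to the number of monitors. The use of adverse selection, and the linear order of growth in $k$, are theirs. Our problem has a constraint that comes from the blockchain: the payout may never exceed the tip. Under this constraint, complete deterrence is impossible as soon as censorship is worth more than the tip (Proposition~\ref{prop:attack}). What we add is the sharp trade-off that replaces it, a single attack that covers all interactive protocols, and the results on auctions.

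Our protocols exploit the holdout problem of \citet{mailath}, and we analyze them through virtual costs as in \citet{myerson}. Our attack uses the method of \citet{du} and \citet{brooks24} for guarantees that hold in all information structures. That method bounds profit through small upward deviations, and chooses transfers that make the bound constant. \citet{brooks23} apply it to public goods whose total value is bounded below. In our setting every agent has a veto and the total loss is bounded above.

\section{Formalizing Censorship Resistance}\label{sec:model}

We consider one attempt to write one transaction. There are $k\ge2$ risk-neutral proposers and no congestion. Logarithms are natural.

\begin{definition}[Protocol]
A protocol with tip $T>0$ has three stages.
\begin{enumerate}
\item Each proposer privately receives a signal.
\item Each proposer chooses one of finitely many \emph{plans}. The signals, the plans and chance determine whether the write succeeds.
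\item Proposer $i$ receives a reward $r_i\ge0$, where $\sum_i r_i\le T$ in every outcome.
\end{enumerate}
Each proposer has a plan called \emph{omit}. If all choose it, the write fails and no reward is paid.
\end{definition}

A plan describes everything that a proposer does during the slot, possibly over many rounds. The bound on rewards says that the protocol neither mints nor slashes. The condition on omission says that the chain cannot react to a transaction that nobody reports.

Signals may be correlated. We assume that they lie in Polish spaces and that their joint law is absolutely continuous with respect to the product of its marginals. This is automatic for finite or independent signals. We use it only for existence of equilibrium: a Bayesian game with such signals, finite action sets and bounded payoffs has an equilibrium in mixed strategies \citep{milgrom}.

\begin{example}[Twin tips]\label{ex:twin}
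There are no signals, and the plans are to include or to omit. A sole includer receives $T$, and each of several includers receives $t$, where $0<kt\le T$. Including is strictly dominant, so the fees paid are $kt$.
\end{example}

\begin{definition}[Side contract]\label{def:contract}
After the signals are received, the adversary commits to a game in which the proposers exchange messages with him and with each other. The game may dictate the plans of those who sign. It ends with bounded payments $z_i$, of either sign, from the adversary to the proposers. There are two restrictions.
\begin{enumerate}
\item A proposer may stay out. He then has $z_i=0$ and chooses his own plan.
\item Secrets stay secret. The contract may depend on messages, on its own coins and on the public record of the slot. It does not observe signals or rewards, and it closes before proposers learn their rewards.
\end{enumerate}
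\end{definition}

Proposer $i$ maximizes the expectation of $r_i+z_i$. A contract may keep its messages and its list of signers confidential. It may also commit the signers to retaliate against a proposer who stays out.

Our attacks use the power to dictate plans in one way only: when the contract \emph{fires}, all signers must omit. Since blocks are signed, a deposit larger than $T$ enforces this.\footnote{If inclusion is anonymous, the contract can confiscate all deposits whenever it fires and the write succeeds. Obedience is then a best response, so each equilibrium that we analyze remains an equilibrium, although others may appear.}

An \emph{attack} is a side contract together with a Bayes--Nash equilibrium of the resulting game among the proposers. We write $p$ for the probability that the write fails, and $c=\E\sum_i z_i$ for the adversary's expected cost.

\begin{definition}[Censorship resistance]
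For $\delta\in(0,1]$, the censorship resistance of a protocol at level $\delta$ is
\[
\phi_\delta=\inf\{\,c/p:\ \text{attacks with } p\ge\delta\,\}.
\]
We let $\Phi_k(\delta)$ be the supremum of $\phi_\delta/T$ over all protocols with $k$ proposers.
\end{definition}

If censorship is worth less than $\phi_\delta$ to the adversary, every attack that breaks even succeeds with probability less than $\delta$. The definition of \citet{fox} corresponds to $\delta=1$ with simple bribes.

\section{Results}

\subsection{Provable Rewards}
We first drop the second restriction in Definition~\ref{def:contract}, and allow payments to depend on rewards. This is the situation on a transparent chain.

\begin{proposition}\label{prop:public}
Suppose that proposers can prove their rewards, and fix $\eta,\xi\in(0,1)$. There is a contract such that, for every protocol and in every equilibrium, $p\ge1-\eta$ and $c=(1-\eta)F+k\xi$. Here $F$ is the expected total reward in some equilibrium of the protocol without a contract.
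\end{proposition}

\begin{proof}
Signing is confidential, and every signer receives $\xi$. If all sign, the contract fires with probability $1-\eta$. If all sign and it does not fire, proposer $i$ later proves $r_i$ and receives a further $r_i(1-\eta)/\eta$. Before the slot ends, signers are told only whether the contract fired.

Fix the signals and the plans that would be used if it does not fire. Whoever signs, proposer $i$'s expected payoff is his expected reward under those plans, plus $\xi$ if he signed. So everyone signs, and the plans form an equilibrium of the protocol. The values of $p$ and $c$ follow.
\end{proof}

In Example~\ref{ex:twin}, the cost per success is thus arbitrarily close to $kt$, however large $T$ is. The large tip is earned only by a proposer who includes alone. A proposer who refuses this contract never includes alone, because his refusal releases the others.

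\subsection{Secret Rewards}
From now on both restrictions in Definition~\ref{def:contract} apply. For $\delta<1$, let $\lambda=\lambda(\delta)>1$ solve $\lambda^\lambda=1/\delta$. Then $\lambda\sim\log(1/\delta)/\log\log(1/\delta)$ as $\delta\to0$.

\begin{theorem}\label{thm:main}
We have $\Phi_k(1)=k$. As $\delta\to0$, uniformly over $k\ge\lambda(\delta)$,
\[
\Phi_k(\delta)=1+(1+o(1))\,\frac{k}{\lambda(\delta)}.
\]
\end{theorem}

The next two subsections give the protocol and the contract. The theorem then follows by a choice of parameters.

\subsection{A Lottery that Is Hard to Buy}
Call a protocol a \emph{lottery} if it has the following form. Each player $i$ privately receives a \emph{card} $\theta_i$. The cards are independent and uniform on $[0,1]$, and independent of all other information. Player $i$'s reward is $s_i(\theta)Y_i$, where $s_i(\theta)\in[0,1]$ is his share and $Y_i$ is a bounded amount determined by play. The cards affect play only through the strategies of their holders. Finally, by staying out of any contract, player $i$ can ensure that $Y_i\ge Y^0$. Here $Y^0$ is bounded, independent of the cards and unaffected by play.

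\begin{lemma}\label{lem:virtual}
Suppose that $\theta_i s_i(\theta)=\int_0^{\theta_i}w_i(u,\theta_{-i})\,du$ for some $w_i\ge0$. Suppose also that $w_i$ is bounded, or that $Y_i\le Y^0$ always. Then in every attack
\[
\E[z_i]\ \ge\ \E\big[w_i(\theta)\,(Y^0-Y_i)\big].
\]
\end{lemma}

\begin{proof}
Let $D=Y^0-Y_i$. Player $i$ cannot affect $s_i(\theta)Y^0$, so he maximizes the expectation of $z_i-s_i(\theta)D$. Fix $q\in(0,1)$ and consider the following deviation. If $\theta_i>q$, he stays out and ensures $z_i-s_i(\theta)D\ge0$. If $\theta_i\le q$, he plays his equilibrium strategy as though his card were $\theta_i/q$.

Given $\theta_i\le q$, the pretended card is uniform and independent of everything else. So the pretended card, the other cards, $z_i$ and $D$ have their equilibrium joint law. Since the deviation is not profitable,
\[
\E[z_i-s_i(\theta)D]\ \ge\ q\,\E[z_i-s_i(q\theta_i,\theta_{-i})D],
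\]
where both expectations refer to equilibrium play. Rearranging gives
\[
\E[z_i]\ \ge\ \E\left[D\cdot\frac{1}{(1-q)\theta_i}\int_{q\theta_i}^{\theta_i}w_i(u,\theta_{-i})\,du\right].
\]
As $q\to1$, the average of $w_i$ tends to $w_i(\theta)$ almost surely. Apply dominated convergence if $w_i$ is bounded, and Fatou's lemma if $D\ge0$.
\end{proof}

We call $w_i$ the \emph{virtual share}. The user pays for actual shares, while the adversary pays for virtual ones. For instance, let $w_i$ indicate that $i$ has the highest card. The virtual shares then always sum to one, and the actual shares sum to $1/k$ on average. This is a poker-like rule in the spirit of \citet{stapenhurst}. Its actual shares can come arbitrarily close to one, however, so it does not help when the payout is capped.

\begin{definition}[Dirichlet lottery]
Fix $\ell>0$. Each of the $k$ seats secretly receives an independent weight $g$ from the gamma distribution with shape $\ell/k$ and scale one. Let $G$ be the total weight. The write succeeds if some seat includes the transaction. A seat with weight $g$ receives $Tg/G$ if it includes, and nothing otherwise.
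\end{definition}

Including is strictly dominant, and then exactly $T$ is paid out. Roughly $\ell$ seats receive a substantial part of the tip, and the adversary does not know which.

We allow one \emph{operator} to own several seats, see their weights and maximize their total payoff. Let $\sigma$ be the largest fraction of the seats owned by one operator. The protocol does not need to know who owns what. The model of Section~\ref{sec:model} is the case $\sigma=1/k$.

\begin{proposition}\label{prop:dirichlet}
Let $\alpha=\sigma\ell$. If $\ell>1+\alpha$, every attack on the Dirichlet lottery satisfies
\[
c\ \ge\ \Big(1+\frac1\alpha\Big)Tp-\frac{T\Delta}{\alpha},
\qquad\text{where}\qquad
\Delta=\frac{\ell\,(1+\alpha)^{\ell-\alpha-1}}{(\ell-\alpha-1)\,\Gamma(\ell-\alpha)}.
\]
For every $\ell>0$, an attack with $p=1$ costs at least $T$ times the number of operators.
\end{proposition}

The proof shows that the virtual shares sum to at least $1+1/\alpha$, unless all operators but one together have weight below $1+\alpha$. For small $\alpha$ that exception has probability of roughly $1/\Gamma(\ell)$. This is where $\lambda^{-\lambda}$ comes from.

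The error is small at moderate sizes. With $512$ separately owned seats and $\ell=16$, every attack has $c\ge(33p-5\cdot10^{-11})T$. An adversary who values censorship at $33$ times the tip has essentially nothing to gain.

\subsection{A Contract that Works against Every Protocol}
Consider the following kind of contract. Each proposer confidentially sends an integer $m_i\in\{0,\dots,M\}$, where $0$ means staying out. Higher messages express more willingness to censor. The contract fires with probability $\prod_i f(m_i)$, where $f(0)=0$ and $f$ then rises geometrically to $f(M)=1$. The payments depend only on the messages. If the contract does not fire, the proposers play the protocol as they please.

\begin{proposition}\label{prop:attack}
Fix $a>0$, $N>1$ and $V>T(1+a+k/N)$. There is a contract of this kind, depending only on $k,T,a,N$ and $V$, with the following property. For every protocol and in every equilibrium, $c\ge0$ and the probability $p_0$ of firing satisfies
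\begin{equation}\label{eq:guarantee}
Vp_0-c\ \ge\ e^{-1}N^{-k/a}\Big(V-T\big(1+a+\tfrac kN\big)\Big).
\end{equation}
The payments satisfy $|z_i|\le V+kT\big(2+(1+1/a)\log N\big)$.
\end{proposition}

The left side is a lower bound on the profit of an adversary who values censorship at $V$. Taking $a$ small and $N$ large shows that he can make a positive profit whenever $V>T$. So no protocol deters him completely, and the level $\delta$ cannot be removed from the problem.

The details of the protocol do not matter because the proof uses only one deviation: a proposer raises his message by one and keeps his plan. This forfeits his reward a little more often. Whatever game generates the rewards, they sum to at most $T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:dirichlet} gives $\Phi_k(1)\ge k$. For the converse, let signing be confidential and pay each signer $\xi>0$. If all sign, fire and pay each of them a further $T$. Signing is strictly dominant, so $p=1$ and $c=k(T+\xi)$. Let $\xi\to0$.

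Now fix $\eta\in(0,1/2)$ and let $k\ge\lambda$. Below, how large $\lambda$ must be depends only on $\eta$.

For the lower bound, use the Dirichlet lottery with $\ell=(1+\eta)\lambda$, so that $\alpha=\ell/k\le2$. For $\ell\ge5$ we have $\Delta\le3^{\ell+1}/\Gamma(\ell-2)=\exp(-\ell\log\ell+O(\ell))$. Hence $\Delta\le\eta\lambda^{-\lambda}=\eta\delta$ for large $\lambda$. Every attack with $p\ge\delta$ then has
\[
\frac cp\ \ge\ T\Big(1+\frac{1-\eta}{\alpha}\Big)=T\Big(1+\frac{1-\eta}{1+\eta}\cdot\frac k\lambda\Big).
\]

For the upper bound, let $\ell=(1-\eta)\lambda$. Apply Proposition~\ref{prop:attack} with $a=k/\ell\ge1$, $N=\ell/\eta$ and $V=T(1+(1+2\eta)a)\le3aT$. The right side of \eqref{eq:guarantee} equals $e^{-1}(\eta/\ell)^\ell\,\eta aT$. An equilibrium exists, and since $c\ge0$ it satisfies
\[
p\ \ge\ p_0\ \ge\ \frac{\eta}{3e}\Big(\frac\eta\ell\Big)^{\ell}\ \ge\ \lambda^{-\lambda}=\delta
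\]
for large $\lambda$. It also satisfies $c\le Vp_0\le Vp$. So every protocol has
\[
\phi_\delta\le V=T\Big(1+\frac{1+2\eta}{1-\eta}\cdot\frac k\lambda\Big).
\]
As $\eta$ was arbitrary, the theorem follows.
\end{proof}

\section{Restoring the Auction}\label{sec:auction}

We return to the application of \citet{fox}. One item is sold in a first-price or second-price auction without a reserve. All bids lie in $[0,1]$. There are $n$ honest bids, of which the two highest are $b_{(1)}\ge b_{(2)}$, with $b_{(2)}=0$ if $n=1$. Bidder $0$ has value $v_0$. He may submit any number of bids, and he may offer the proposers any side contract. The bids, $v_0$, and whatever anyone knows about them may have any joint distribution that is independent of the protocol's signals.

The auction is run on all bids that at least one proposer includes. Let $R$ be its price, and let $R^0$ be the price that the honest bids alone would produce. Thus $R^0$ is $b_{(1)}$ in the first-price auction and $b_{(2)}$ in the second-price auction. Let $u_0$ be bidder $0$'s payoff, net of the price if he wins and of all side payments.

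Protecting each bid with its own tip would make the total cost grow with $n$. Instead we charge no tips and pay the proposers out of the price. Some care is needed, because bidder $0$ can raise the price as well as lower it. If virtual shares summed to more than one in some states, he might profit by inflating the price in those states. We therefore make their sum constant outside a rare event.

\begin{definition}[Commission lottery]
Fix $a\ge1$, $\kappa\ge1$ and $\eta\in(0,1)$ such that $\varepsilon=\kappa/(a(1-\eta))<1$. Deal independent uniform cards and put
\[
y_i(\theta)=\frac{\theta_i^a}{\sum_j\theta_j^a},\qquad
w_i(\theta)=\kappa\,y_i(\theta)\one\{y_i(\theta)\le\eta\},\qquad
s_i(\theta)=\frac1{\theta_i}\int_0^{\theta_i}w_i(u,\theta_{-i})\,du .
\]
Proposer $i$ secretly receives $s_i(\theta)R$. The seller receives $(1-\varepsilon)R$, and the remainder is secretly burned.
\end{definition}

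Adding a bid never lowers the price. So it is weakly dominant for a proposer to include every bid, and by including the honest bids he ensures $R\ge R^0$.

\begin{theorem}\label{thm:auction}
In the commission lottery, $\sum_i s_i(\theta)\le\varepsilon$ for all $\theta$. Let $\ell=(k-1)/a$ and $\Delta'=\eta^{-\ell}/\Gamma(1+\ell)$. For every $n$, every side contract and every equilibrium among the proposers,
\begin{equation}\label{eq:auction}
\E[u_0]+(\kappa-1)\,\E[R^0-R]\ \le\ \E\big[\max\{v_0,b_{(1)}\}-R^0\big]+\kappa\Delta'\,\E[R^0].
\end{equation}
\end{theorem}

Consider first the first-price auction with $\kappa=1$. The inequality becomes
\begin{equation}\label{eq:first}
\E[u_0]\ \le\ \E\big[(v_0-b_{(1)})^+\big]+\delta\,\E[b_{(1)}]
\end{equation}
for any $\delta\ge\Delta'$. The first term on the right is what bidder $0$ could obtain, without censoring anyone, if he saw the bids. Let $\varepsilon_k(\delta)$ be the infimum of those $\varepsilon$ for which some protocol pays the proposers at most $\varepsilon R$ in total and always guarantees \eqref{eq:first}.

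\begin{corollary}\label{cor:first}
If $\delta\to0$ and $\lambda(\delta)/k\to0$, then $\varepsilon_k(\delta)=(1+o(1))\,\lambda(\delta)/k$.
\end{corollary}

Now consider the sealed-bid second-price auction with independent uniform values, which is the leading case in \citet{fox}. Bids carry no tips, so inclusion cannot depend on their amounts, and truthful bidding is weakly dominant for honest bidders.

\begin{corollary}\label{cor:second}
In this auction, let $\kappa=2$ and let honest bidders bid truthfully. If bidder $0$ does not lose money in expectation, the seller's expected revenue is at least
\[
(1-\varepsilon)\Big(1-\frac4{n+1}-2\Delta'\Big).
\]
\end{corollary}

\begin{proof}
We have $\E[R^0]=(n-1)/(n+1)$ and $\max\{v_0,b_{(1)}\}\le1$. With $\E[u_0]\ge0$, inequality \eqref{eq:auction} gives $\E[R]\ge2\E[R^0]-1-2\Delta'$.
\end{proof}

For example, $k=1001$, $a=100$ and $\eta=1/2$ give a commission of $4\%$ and $\Delta'<3\cdot10^{-4}$, for every $n$. By comparison, \citet{fox} find that revenue vanishes as $n$ grows when there is one proposer, and that sequential proposers help only if they outnumber the bidders.

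Theorem~\ref{thm:auction} bounds the colluder's payoff and the seller's loss. It does not rule out shill bids, or the use of leaked information about bids.

\section{Discussion}\label{sec:discussion}

\subsection{Contracts that Outlive the Slot}
We assumed that a side contract closes before proposers learn their rewards. This matters. In the Dirichlet lottery, a proposer's reward tells him the total weight. A contract that stays open could ask him for it and use the answer to check the other proposers' claims, as in the two-stage mechanisms of \citet{mezzetti}.

One defense is to delay the payout. Another is to make rewards almost independent. Fix an integer $\ell$ with $1\le\ell\le k$, and privately tell each proposer that he is a \emph{winner} with probability $\ell/k$, independently. If there are at most $2\ell$ winners, each winner who includes the transaction receives $T/(2\ell)$. Otherwise nobody is paid.

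\begin{proposition}\label{prop:prizes}
Allow side contracts to continue after proposers have privately learned their own rewards, and suppose that $|z_i|\le B$ for all $i$. Then every attack on this protocol satisfies
\[
c\ \ge\ \frac{kT}{4\ell}\big(p-e^{-\ell/8}\big)-k(T+2B)\,e^{-\ell/3}.
\]
\end{proposition}

A suitable $\ell$ of order $\log\big((B+T)/(\delta T)\big)$, if it is at most $k$, gives a cost per success of at least $kT/(8\ell)$ whenever $p\ge\delta$. If $B/T$ is polynomial in $1/\delta$, this is within a factor $O(\log\log(1/\delta))$ of Theorem~\ref{thm:main}.

\subsection{Secret Rewards in Practice}
An implementation must deal cards and pay rewards in such a way that the recipient cannot prove what he received. This is the analogue of receipt-freeness in elections \citep{benaloh}, and it is stronger than ordinary privacy. The dealer need not see pending transactions. Cards could be derived from a key issued to each validator and from the identifier of the transaction or auction.

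The timing also matters. Proposers must know their cards when they sign. A cartel that binds all of them beforehand faces no private information, and can buy out the Dirichlet lottery for about $T$. Separate transactions also need separate cards. Otherwise the adversary could compensate the proposers by sending a transaction of his own with the same tip. The commission lottery is not exposed to this substitution, since Theorem~\ref{thm:auction} already allows bidder $0$ to add bids.

\subsection{Future Directions}
Theorem~\ref{thm:main} concerns one transaction. An adversary who censors many at once can average over their lotteries, and we have not determined the best guarantee against him. We have also assumed that the adversary owns no seats and that proposers are risk neutral. Finally, it would be useful to know whether the factor $\log\log(1/\delta)$ can be recovered against contracts that outlive the slot.

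\begin{thebibliography}{99}\small

\bibitem[Alpos et al.(2026)]{alpos} O. Alpos, L. Heimbach, K. Nayak and S. Wadhwa (2026). Censorship-resistant sealed-bid auctions on blockchains. arXiv:2606.14939.

\bibitem[Benaloh and Tuinstra(1994)]{benaloh} J. Benaloh and D. Tuinstra (1994). Receipt-free secret-ballot elections. \emph{STOC}.

\bibitem[Brooks and Du(2023)]{brooks23} B. Brooks and S. Du (2023). Robust mechanisms for the financing of public goods. Working paper.

\bibitem[Brooks and Du(2024)]{brooks24} B. Brooks and S. Du (2024). On the structure of informationally robust optimal mechanisms. \emph{Econometrica} 92(5), 1391--1438.

\bibitem[Chung and Liu-Zhang(2026)]{chung} H. Chung and C.-D. Liu-Zhang (2026). Too late to slash: Coordinating a risk-free equivocation attack. arXiv:2609.30509.

\bibitem[Du(2018)]{du} S. Du (2018). Robust mechanisms under common valuation. \emph{Econometrica} 86(5), 1569--1588.

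\bibitem[Fox et al.(2023)]{fox} E. Fox, M. M. Pai and M. Resnick (2023). Censorship resistance in on-chain auctions. arXiv:2301.13321.

\bibitem[Garimidi et al.(2025)]{garimidi} P. Garimidi, J. Neu and M. Resnick (2025). Multiple concurrent proposers: Why and how. arXiv:2509.23984.

\bibitem[Kelkar et al.(2025)]{kelkar} M. Kelkar, A. Ganesh, A. Partap, J. Bonneau and S. M. Weinberg (2025). Breaking Omert\`a: On threshold cryptography, smart collusion, and whistleblowing. \emph{ACM CCS}.

\bibitem[Mailath and Postlewaite(1990)]{mailath} G. J. Mailath and A. Postlewaite (1990). Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies} 57(3).

\bibitem[Mezzetti(2004)]{mezzetti} C. Mezzetti (2004). Mechanism design with interdependent valuations: Efficiency. \emph{Econometrica} 72(5).

\bibitem[Milgrom and Weber(1985)]{milgrom} P. R. Milgrom and R. J. Weber (1985). Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10(4).

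\bibitem[Mouallem et al.(2026)]{mouallem} M. Mouallem, L. Breidenbach, I. Eyal and A. Juels (2026). Resilient alerting protocols for blockchains. arXiv:2602.10892.

\bibitem[Myerson(1981)]{myerson} R. B. Myerson (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6(1).

\bibitem[Ortner and Chassang(2018)]{ortner} J. Ortner and S. Chassang (2018). Making corruption harder: Asymmetric information, collusion, and crime. \emph{Journal of Political Economy} 126(5).

\bibitem[Saraf et al.(2026)]{saraf} A. Saraf, I. Kaklamanis, S. Wadhwa and F. Elsheimy (2026). Price of censorship: Censorship resistance and throughput under rational concurrent proposers. arXiv:2607.16995.

\bibitem[Stapenhurst and Clausen(2026)]{stapenhurst} C. Stapenhurst and A. Clausen (2026). Turning bribes into lemons: An optimal mechanism. Edinburgh School of Economics Discussion Paper 326.

\bibitem[Stouka et al.(2025)]{stouka} A.-P. Stouka, J. Ma and T. Thiery (2025). Multiple proposer transaction fee mechanism design: Robust incentives against censorship and bribery. arXiv:2505.13751.

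\bibitem[Tabarrok(1998)]{tabarrok} A. Tabarrok (1998). The private provision of public goods via dominant assurance contracts. \emph{Public Choice} 96.

\bibitem[von Negenborn and Pollrich(2020)]{negenborn} C. von Negenborn and M. Pollrich (2020). Sweet lemons: Mitigating collusion in organizations. \emph{Journal of Economic Theory} 189.

\bibitem[Zhang et al.(2023)]{zhang} H. Zhang, M. Bastankhah, L.-H. Merino, V. Estrada-Gali\~nanes and B. Ford (2023). Breaking blockchain rationality with out-of-band collusion. arXiv:2305.00554.

\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:dirichlet}}
Index the operators by $i$, and let $g_i$ be the total weight of operator $i$. The $g_i$ are independent gamma variables with shapes $\alpha_i\le\alpha$ that sum to $\ell$. Write $F_i$ and $f_i$ for the distribution function and density of $g_i$, and put $G_{-i}=G-g_i$.

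The proportions in which $g_i$ is divided among the operator's seats are independent of all the totals, by a standard property of gamma variables. The protocol is therefore a lottery with cards $\theta_i=F_i(g_i)$, shares $s_i=g_i/G$ and $Y^0=T$. The amount $Y_i\le T$ is $T$ times the proportion of the operator's weight on seats that include. It is zero when the write fails.

Since $g_i\,\partial s_i/\partial g_i=s_i(1-s_i)$, the virtual share is
\[
w_i=\frac{\partial(\theta_is_i)}{\partial\theta_i}=s_i+\frac{F_i(g_i)}{g_if_i(g_i)}\,s_i(1-s_i)\ \ge\ 0 .
\]
Lemma~\ref{lem:virtual} gives
\begin{equation}\label{eq:costw}
c\ \ge\ T\,\E\Big[\one\{\text{the write fails}\}\sum_iw_i\Big].
\end{equation}
For fixed $\theta_{-i}$ we have $\int_0^1w_i\,d\theta_i=\lim_{g_i\to\infty}F_i(g_i)s_i=1$. This proves the claim for $p=1$.

For general $p$, the series for the incomplete gamma function gives
\[
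\frac{F_i(g)}{gf_i(g)}=\sum_{j\ge0}\frac{g^j}{\alpha_i(\alpha_i+1)\cdots(\alpha_i+j)}\ \ge\ \frac1\alpha\Big(1+\frac g{1+\alpha}\Big).
\]
Using $\sum_is_i=1$ and $(1-s_i)g_i=s_iG_{-i}$, we obtain
\begin{align*}
\sum_iw_i&\ \ge\ 1+\frac1\alpha\Big(1-\sum_is_i^2\Big(1-\frac{G_{-i}}{1+\alpha}\Big)\Big)\\
&\ \ge\ 1+\frac1\alpha-\frac1\alpha\sum_is_i^2\,\one\{G_{-i}<1+\alpha\}.
\end{align*}
By \eqref{eq:costw}, it remains to show that the last sum has expectation at most $\Delta$.

We have $s_i^2\le g_i/G_{-i}$, where $g_i$ has mean $\alpha_i$ and is independent of $G_{-i}$. The variable $G_{-i}$ is gamma with shape at least $\ell-\alpha$, so it stochastically dominates a gamma variable with shape $\ell-\alpha$. The function $y\mapsto y^{-1}\one\{y<1+\alpha\}$ is nonincreasing. Hence
\[
\sum_i\E\big[s_i^2\,\one\{G_{-i}<1+\alpha\}\big]\ \le\ \sum_i\alpha_i\int_0^{1+\alpha}\frac{y^{\ell-\alpha-2}e^{-y}}{\Gamma(\ell-\alpha)}\,dy\ \le\ \Delta. \qed
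\]

\subsection{Proof of Proposition~\ref{prop:attack}}
We define the firing rule and the payments, bound the profit in any equilibrium by a constant $W$, and then estimate $W$.

\medskip\noindent\emph{The firing rule.} Put
\[
C=k\Big(2+\Big(1+\frac1a\Big)\log N\Big),\qquad q=\frac C{1+C},\qquad \gamma=1+\frac{1+a}C,
\]
and
\[
\rho=q\gamma=1+\frac a{1+C},\qquad M=1+\Big\lceil\frac{\log N}{\log\rho}\Big\rceil .
\]
It is convenient to allow all nonnegative integers as messages. Every function below depends on $m_i$ only through $\min\{m_i,M\}$. Let $f(0)=0$, and let $f(j)=\gamma^{\min\{j,M\}-M}$ for $j\ge1$. The contract fires with probability $x(m)=\prod_if(m_i)$.

For a function $\psi$ of the messages, write $\nabla_i\psi(m)=\psi(m+e_i)-\psi(m)$, where $e_i$ is the $i$th unit vector. Note that $0\le\nabla_ix\le1$. Define
\[
h(m)=Vx(m)-CT\max_i\nabla_ix(m)\ \in\ [-CT,\,V].
\]
Let $\pi$ be the geometric law $\pi(j)=(1-q)q^j$ on $j\ge0$. Write $\E_\pi$ for expectation over independent messages with this law, and let $W=\E_\pi[h]$. The law $\pi$ is only a device for defining the payments. Equilibrium messages need not follow it.

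\medskip\noindent\emph{The payments.} Let
\[
h_i(m)=\E_\pi[h\mid m_1,\dots,m_i]-\E_\pi[h\mid m_1,\dots,m_{i-1}],
\qquad
z_i(m)=\sum_{j\ge0}\pi(j)\,h_i(m+je_i).
\]
Then $\sum_ih_i=h-W$ and $|z_i|\le V+CT$. The function $h_i$ has mean zero in $m_i$ under $\pi$, so $z_i(m)=0$ when $m_i=0$. In that case also $x(m)=0$, so message $0$ does amount to staying out.

The definition of $z_i$ gives $z_i(m)=(1-q)h_i(m)+q\,z_i(m+e_i)$. Since $C=q/(1-q)$, this says that $C\nabla_iz_i=z_i-h_i$. Summing over $i$,
\begin{equation}\label{eq:transfers}
C\sum_i\nabla_iz_i=\sum_iz_i-h+W .
\end{equation}

\medskip\noindent\emph{Any equilibrium.} Until the slot ends, a signer learns from the contract only whether it fired. A strategy therefore assigns to each signal a message and a plan, the plan being used if the contract does not fire. Let $\bar r_i$ be proposer $i$'s expected reward given all signals and these plans. Then $\bar r_i\ge0$ and $\sum_i\bar r_i\le T$. His payoff is $\E[z_i(m)+(1-x(m))\bar r_i]$.

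One deviation is to send $0$ and keep the same plan. It yields $\E[\bar r_i]$, so $\E[z_i]\ge\E[x\bar r_i]\ge0$. Thus $c\ge0$.

Another deviation is to raise the message by one and keep the same plan. This changes nobody's plan and leaves $\bar r_i$ unchanged, so
\[
\E[\nabla_iz_i]\ \le\ \E[\bar r_i\nabla_ix].
\]
Multiply by $C$, sum over $i$, and use \eqref{eq:transfers} together with $\sum_i\bar r_i\nabla_ix\le T\max_i\nabla_ix$. The result is
\[
c-\E[h]+W\ \le\ CT\,\E\big[\max_i\nabla_ix\big].
\]
By the definition of $h$, and since $p_0=\E[x]$, this says that $Vp_0-c\ge W$.

\medskip\noindent\emph{The value of $W$.} If $m_i\ge1$, then $C\nabla_ix\le C(\gamma-1)x=(1+a)x$. If $m_i=0$, then $\nabla_ix=f(1)\prod_{j\ne i}f(m_j)$. Therefore
\[
C\max_i\nabla_ix\ \le\ (1+a)x+Cf(1)\sum_i\one\{m_i=0\}\prod_{j\ne i}f(m_j).
\]
Let $Z=\E_\pi[f(m_1)]$, so that $Z\ge q^M$. Since $C\pi(0)=q$,
\[
W\ \ge\ \big(V-T(1+a)\big)Z^k-Tk\,qf(1)\,Z^{k-1}.
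\]
The choice of $M$ gives $qf(1)=q^M\rho^{1-M}\le Z/N$. Hence
\[
W\ \ge\ q^{Mk}\Big(V-T\big(1+a+\tfrac kN\big)\Big).
\]
Finally, $\log(1+y)\ge y/(1+y)$ gives $1/\log\rho\le1+(1+C)/a$. Thus
\[
M\ \le\ 2+\Big(1+\frac1a\Big)\log N+\frac Ca\log N=\frac Ck+\frac Ca\log N .
\]
It follows that $q^{Mk}\ge e^{-Mk/C}\ge e^{-1}N^{-k/a}$, which proves \eqref{eq:guarantee}. \qed

\subsection{Proof of Theorem~\ref{thm:auction}}
\emph{The commission.} Fix $\theta_{-i}$ and write $y(u)=y_i(u,\theta_{-i})$. This function increases from $0$ and satisfies $uy'(u)=ay(u)(1-y(u))$. For $u\le\theta_i$ we therefore have
\[
y(u)\one\{y(u)\le\eta\}\ \le\ \frac{\theta_i\,y'(u)}{a(1-\eta)} .
\]
Integrating gives $s_i(\theta)\le\varepsilon y_i(\theta)$, so $\sum_is_i\le\varepsilon$.

\medskip\noindent\emph{The virtual shares.} Let $\omega=\kappa^{-1}\sum_iw_i$. Then $0\le\omega\le1$, and $\omega=1$ unless $\max_iy_i>\eta$. Dividing the other cards by the highest one gives $k-1$ independent uniform variables $U_j$, and $\max_iy_i=1/(1+\sum_jU_j^a)$. So $\P[\omega<1]$ is at most the volume of the set $\{u\in\mathbb{R}_+^{k-1}:\sum_ju_j^a\le1/\eta\}$. By Dirichlet's integral, this volume is
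\[
\frac{\eta^{-\ell}\,\Gamma(1+1/a)^{k-1}}{\Gamma(1+\ell)}\ \le\ \Delta',
\]
where we used $\Gamma\le1$ on $[1,2]$.

\medskip\noindent\emph{The inequality.} Apply Lemma~\ref{lem:virtual} with $Y_i=R$ and $Y^0=R^0$. The $w_i$ are bounded, $R\ge0$, and $R^0$ is independent of the cards. So
\begin{align*}
\E\sum_iz_i\ \ge\ \kappa\,\E[\omega(R^0-R)]
&\ \ge\ \kappa\,\E[R^0-R]-\kappa\,\E[(1-\omega)R^0]\\
&\ \ge\ \kappa\,\E[R^0-R]-\kappa\Delta'\,\E[R^0].
\end{align*}
In every outcome we also have
\[
u_0+\sum_iz_i+R\ \le\ \max\{v_0,b_{(1)}\}.
\]
Indeed, the left side equals $v_0$ if bidder $0$ wins. Otherwise it equals $R$, which is at most $b_{(1)}$. Taking expectations and combining the two inequalities gives \eqref{eq:auction}. \qed

\subsection{Proof of Corollary~\ref{cor:first}}
Fix $\eta\in(0,1/2)$. For the upper bound, use the commission lottery with $\kappa=1$ and $\ell=(k-1)/a=(1+\eta)\lambda$. Eventually $a\ge1$ and $\varepsilon<1$. By Stirling's formula, eventually $\Delta'\le\lambda^{-\lambda}=\delta$. So \eqref{eq:first} holds with commission
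\[
\varepsilon=\frac{1+\eta}{1-\eta}\cdot\frac{\lambda}{k-1}.
\]

For the lower bound, suppose that a protocol pays the proposers at most $\varepsilon R$ in total, where $\varepsilon=(1-\eta)\lambda/k$. Let there be one honest bid, equal to $1$, and let $v_0=1$. The right side of \eqref{eq:first} is then $\delta$.

Bidder $0$ uses the contract of Proposition~\ref{prop:attack} with
\[
T=\varepsilon,\qquad V=1,\qquad a=k/\ell,\qquad N=8\ell/\eta,\qquad\text{where }\ell=(1-\eta/2)\lambda .
\]
When it fires, the signers include only a zero bid of his. He then wins for free, and no rewards are paid. When it does not fire he submits no bid, so the rewards total at most $T$. The proof of the proposition therefore applies, and $\E[u_0]=p_0-c$.

We have $Ta\le1-\eta/2$ and $Tk/N\le\eta/8$, and eventually $T\le\eta/8$. So \eqref{eq:guarantee} gives
\[
\E[u_0]\ \ge\ \frac{\eta}{4e}\Big(\frac{\eta}{8\ell}\Big)^{\ell}\ >\ \lambda^{-\lambda}=\delta
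\]
for large $\lambda$. This violates \eqref{eq:first}. As $\eta$ was arbitrary, the corollary follows. \qed

\subsection{Proof of Proposition~\ref{prop:prizes}}
Let $P=T/(2\ell)$ be the prize and $J$ the number of winners. Let $E_i$ be the event that fewer than $2\ell$ of the proposers other than $i$ are winners. It is independent of $i$'s signal. Chernoff bounds give $\P[E_i^c]\le\beta:=e^{-\ell/3}$ and $\P[J\le\ell/2]\le e^{-\ell/8}$.

Let $p_i$ be the probability that the write fails given that $i$ is a winner. A winner's equilibrium payoff is at most $\E[z_i\mid\text{winner}]+P(1-p_i)$. By staying out and including, he gets at least $P(1-\beta)$. Hence
\[
\E[z_i\mid\text{winner}]\ \ge\ Pp_i-P\beta .
\]

A non-winner can imitate a winner throughout, behaving as though he received $P$ whenever he included. On $E_i$, the other proposers' rewards do not depend on $i$'s signal, and a true winner receives $P$ exactly when he includes. So on $E_i$ the imitation produces the same distribution of play as a true winner would. Off $E_i$, the payments differ by at most $2B$. A non-winner earns no reward, so
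\[
\E[z_i\mid\text{non-winner}]\ \ge\ \E[z_i\mid\text{winner}]-2B\beta .
\]
Thus $\E[z_i]\ge Pp_i-(P+2B)\beta$ for every $i$. Finally,
\[
\sum_ip_i=\frac k\ell\,\E\big[J\,\one\{\text{the write fails}\}\big]\ \ge\ \frac k2\big(p-e^{-\ell/8}\big).
\]
Summing over $i$ and using $P\le T$ gives the result. \qed

\end{document}
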